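# Rational triangles with given area and perimeter: a zero–one–infinity law and families of higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Luijk constructed a one-parameter family of areas and perimeters, each shared by infinitely many rational triangles. We prove that the number of rational triangles with any given area and perimeter is 0, 1 or infinite, and that it is infinite whenever one of them is scalene. We also raise the Mordell–Weil rank in his construction from 1 to at least 3 with two parameters, at least 4 with one parameter, and at least 5 for infinitely many ratios of area to squared perimeter. This gives a version of his theorem in which the $n$-th parametrization has degree $O(\sqrt n)$ instead of order $n^2$.

## 1. Introduction

A triangle is *rational* if its sides and area are rational, and *Heron* if they are integers. The *ratio* of a triangle with perimeter $p$ and area $A$ is the similarity invariant $t=4A/p^2$. Triangles of ratio $t$ correspond to the points with positive coordinates on the cubic
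$$E_t:\quad xyz=t^2(x+y+z)^3 .$$

### Previous results

Van Luijk [vL, Theorem 1] found a sequence of triples in $\mathbb Q(s)$ which, for each real $\sigma>1$, give triangles of perimeter $2\sigma(\sigma+1)$ and area $\sigma(\sigma^2-1)$. For each rational $\sigma>1$ these triangles are pairwise nonsimilar. The first is the right triangle $(\sigma^2-1,\sigma^2+1,2\sigma)$. Bremner [B] obtained arbitrarily large sets of Heron triangles with equal area and perimeter, depending on two parameters.

Choudhry [C] showed that, with certain exceptions, a scalene rational triangle shares its area and perimeter with further rational triangles. By work of Kelly [K], in the form given by Sadek and El-Sissi [SE], a rational point $(x:y:z)$ with $x>y>z>0$ has infinite order unless
$$x(y-z)^3=z(x-y)^3. \tag{1}$$
Written in terms of the sides, (1) is Choudhry's exceptional quartic (see [LZ, Lemma 2.4]). These results leave open the triangles satisfying (1) and the isosceles triangles. For related work see [BS] and [A+].

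The supply of triangles is measured by the rank of $E_t$. Van Luijk's curve has rank exactly 1 over $\mathbb Q(s)$ [vL, §7]. Hence only $O(\sqrt D)$ triples of degree at most $D$ have his area and perimeter. The parametrized families known to me, such as the two-parameter pairs in [B, C], exhibit at most two independent points. Rank at least 4 is recorded in [vL] for the single ratio $28/195$, found by Rathbun. Higher-rank families of cubics $xyz=k(x+y+z)^3$ are known (for instance in [SE]), but they do not make $k$ a square, which is the condition for rational area.

### New results

**Theorem A.** There is a sequence of triples $(a_n,b_n,c_n)\in\mathbb Q(a,b,c)^3$, $n\ge1$, with the following properties.

1. At every non-equilateral real triangle with sides $a,b,c$, the $n$-th triple is defined and gives a triangle $\Delta_n$ with the same area and perimeter.
2. For **every** scalene rational triangle, the $\Delta_n$ are rational, pairwise nonsimilar, and dense among the real triangles with that area and perimeter.

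Van Luijk's sequence is the restriction to right triangles. The new step is that no scalene rational triangle satisfies (1).

For positive rationals $p,A$, let $\nu(p,A)$ be the number of congruence classes of rational triangles with perimeter $p$ and area $A$.

**Theorem B.** We always have $\nu(p,A)\in\{0,1,\infty\}$. Thus, if two noncongruent rational triangles have the same area and perimeter, then infinitely many do.

The value 0 occurs for a dense set of ratios. Also $\nu(16,12)=1$, the only triangle being $(5,5,6)$. So "scalene" cannot be omitted from Theorem A.

**Theorem C.**

* **(a)** There are $t\in\mathbb Q(s,q)$ and three independent points of $E_t(\mathbb Q(s,q))$. On a nonempty open subset of $\mathbb R^2$, the first point gives a two-dimensional family of triangle shapes.
* **(b)** There are a nonconstant $t\in\mathbb Q(s)$ and four independent points of $E_t(\mathbb Q(s))$. The first point gives a triangle for all real $s$ in an open interval.
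* **(c)** Infinitely many $t\in\mathbb Q$ are ratios of rational triangles and satisfy $\operatorname{rank}E_t(\mathbb Q)\ge5$.

**Corollary D.**

1. There are $t\in\mathbb Q(s)$ and triples $(a_n,b_n,c_n)\in\mathbb Q(s)^3$ of degree $O(\sqrt n)$ with the following properties. For each real $\sigma>1$ they give triangles $\Delta_n(\sigma)$ of perimeter 2 and area $t(\sigma)$. For rational $\sigma,\sigma'>1$, the triangles $\Delta_n(\sigma)$ and $\Delta_{n'}(\sigma')$ are similar only if $n=n'$ and $\sigma=\sigma'$.
2. For each of infinitely many ratios $t$ there is a constant $C_t$ such that, for every $N$, there are $N$ noncongruent Heron triangles of ratio $t$ with the same area and the same perimeter $p\le\exp(C_tN^{7/5})$.

Applied to van Luijk's family, the same argument gives degrees of order $n^2$ and the bound $\exp(C_tN^3)$.

### Standard results used

* **Mazur [Ma].** A rational torsion point on an elliptic curve over $\mathbb Q$ has order at most 12.
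* **Nagell–Lutz [S1, VIII.7].** On $Y^2=f(X)$, with $f\in\mathbb Z[X]$ a monic separable cubic, affine rational torsion points have integer coordinates.
* **Silverman's specialization theorem [S2, III.11.4].** Let $\mathcal B$ be a smooth projective geometrically irreducible curve over $\mathbb Q$, and let $E/\mathbb Q(\mathcal B)$ have nonconstant $j$-invariant. Then specialization is injective on $E(\mathbb Q(\mathcal B))$ at all but finitely many points of $\mathcal B(\mathbb Q)$.

We also use 2-descent and the basic properties of canonical heights.

## 2. The cubic

The facts in this section are standard; compare [vL, BS].

Call a point of $E_t$ *affine* if $x+y+z\neq0$. We write $(x,y,z)$ for its representative with $x+y+z=1$. By Heron's formula, the map
$$(a,b,c)\longmapsto(1-2a/p,\ 1-2b/p,\ 1-2c/p)$$
identifies the ordered triangles of perimeter $p$ and ratio $t$ with
$$\Omega_t=\{(x,y,z)\in\mathbb R_{>0}^3:\ x+y+z=1,\ xyz=t^2\}.$$
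For a non-equilateral triangle we have $0<27t^2<1$.

The projective linear substitution $X=-t^2(x+y+z)/z$, $Y=t^2(x-y)/z$ turns $E_t$ into
$$Y^2=4X^3+(X+t^2)^2,\qquad j=\frac{(1-24t^2)^3}{t^6(1-27t^2)}. \tag{2}$$
So $E_t$ is smooth when $t(1-27t^2)\ne0$, which we now assume.

The three non-affine points are collinear flexes. With origin $O=(1:-1:0)$, they form a subgroup $H$ of order 3. An affine point and its image under a transposition of coordinates are collinear with the corresponding point of $H$. Hence the three transpositions act as $R\mapsto h-R$ for the three $h\in H$. In particular $-(x,y,z)=(y,x,z)$. This gives two facts.

**(F1)** The coordinate permutations of $R$ are the points of $\pm R+H$.

**(F2)** An affine point $R$ has two equal coordinates if and only if $2R\in H$. The points of order 2 are the affine points with $x=y$. Their $z$-coordinates are the roots of $z(1-z)^2=4t^2$.

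If $0<27t^2<1$, then $\Omega_t$ is nonempty, compact and open in $E_t(\mathbb R)$, and does not contain $O$. A real elliptic curve has at most two components, so:

**(F3)** $\Omega_t$ is the nontrivial coset of the circle group $E_t(\mathbb R)^0$, which has index 2 in $E_t(\mathbb R)$.

Finally, $x+y=1-z$ and $xy=t^2/z$. So a real affine point with $0<z<1$ lies in $\Omega_t$. Moreover, the affine points with a given $z\neq0$ are determined by
$$(x-y)^2=(1-z)^2-4t^2/z. \tag{3}$$

## 3. Proof of Theorem A

**Lemma 1.** The curves
$$C_1:\ Y^2=X(X^2+8X+4),\qquad C_2:\ Y^2=X(X^2-11X+27)$$
have rank 0 over $\mathbb Q$.

*Proof.* We use descent by 2-isogeny [S1, X.4.9]. Let $S(a,b)$ be the set of squarefree divisors $d$ of $b$ for which
$$N^2=dM^4+aM^2e^2+(b/d)e^4$$
has an integer solution with $\gcd(M,e)=1$. It is a subgroup of $\mathbb Q^*/\mathbb Q^{*2}$. The rank $r$ of $Y^2=X(X^2+aX+b)$ satisfies
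$$2^{r+2}=|S(a,b)|\,|S(-2a,a^2-4b)|.$$
It suffices to show that each of the following four groups has order at most 2.

* $S(8,4)\subset\{\pm1,\pm2\}$ omits $-1$. The equation would be $N^2+(M^2-4e^2)^2=12e^4$. Since 3 is not a sum of two rational squares, this forces $e=M=0$.
* $S(-16,48)\subset\{1,2,3,6\}$ by signs, and it omits $2$. The equation would be $N^2=2(M^2-2e^2)(M^2-6e^2)$. The right side has 2-adic valuation 1 if $M$ is odd, and 3 if $M$ is even.
* $S(-11,27)\subset\{1,3\}$ by signs.
* $S(22,13)\subset\{\pm1,\pm13\}$ omits $-1$. The equation would be $N^2+(M^2-11e^2)^2=108e^4$, which again forces $e=M=0$. ∎

**Proposition 2.** The point $P\in\Omega_t$ of a scalene rational triangle has infinite order.

*Proof.* By (F1) we may assume $P=(x,y,z)$ with $x>y>z>0$. Suppose that $P$ has finite order.

*Step 1: reduction to (1).* This is the result of [K, SE]; we include a short proof.

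Let $G=\langle P\rangle+H$. Its 2-primary part is that of $\langle P\rangle$, so it is cyclic, and it is nontrivial by (F3). Its odd part lies in a circle group and contains $H$. Thus $G$ is cyclic of order divisible by 6. If $|G|=6$, then $2P\in H$, contrary to (F2). By Mazur's theorem $|G|=12$, so $4P\in H$.

Put $\Pi=(x-y)(y-z)(z-x)$ and
$$R=\big(x(y-z)^3:\ y(z-x)^3:\ z(x-y)^3\big).$$
With cyclic sums, we have the identities
$$\sum x(y-z)^3=(x+y+z)\Pi,\qquad \sum(y-z)^3=3\Pi .$$
They show that $R$ is an affine point of $E_t$ lying on the tangent line at $P$, whose equation is $x'/x+y'/y+z'/z=3(x'+y'+z')$.

The displayed coordinates of $R$ have signs $+,-,+$. Hence $R\ne P$, and so $R=-2P$. Since $2R\in H$, two coordinates of $R$ agree by (F2). By the signs they are the first and the third, which is (1).

*Step 2: (1) is incompatible with rational area.* Put $\lambda=(x-y)/(y-z)$. Equation (1) gives $x=\lambda^3z$, so $\lambda>1$. Since $y=(x+\lambda z)/(1+\lambda)$,
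$$(x:y:z)=\big(\lambda^3(1+\lambda):\ \lambda(1+\lambda^2):\ 1+\lambda\big).$$
The value of the quartic form $xyz(x+y+z)$ is a square. Therefore
$$(\lambda^2+1)(\lambda^4+2\lambda^3+2\lambda+1)$$
is a square. Write $\lambda=(1+\mu)/(1-\mu)$ with $0<\mu<1$. The last expression becomes $4(1+\mu^2)(3+6\mu^2-\mu^4)/(1-\mu)^6$. We obtain a rational point on the genus 2 curve
$$Y^2=(1+\mu^2)(3+6\mu^2-\mu^4). \tag{4}$$
With $X=-1-\mu^2$, the right side equals $X(X^2+8X+4)$. So $C_1$ has a rational point with $-2<X<-1$. This point is torsion by Lemma 1, contradicting Nagell–Lutz. ∎

*Proof of Theorem A.* The curve $E_t$ depends only on $t^2$. For the generic triangle, both $E_t$ and the triangle's point $P$ are therefore defined over $\mathbb Q(a,b,c)$. Following van Luijk, take odd multiples $(2n-1)P=(x_n,y_n,z_n)$, and put
$$(a_n,b_n,c_n)=\tfrac{a+b+c}{2}\,(1-x_n,\ 1-y_n,\ 1-z_n).$$
At a non-equilateral real triangle the curve has good reduction, and $(2n-1)P$ specializes into $\Omega_t$ by (F3). In particular it specializes to an affine point, so these functions are defined there. This proves part 1.

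For a scalene rational triangle, $P$ has infinite order by Proposition 2. Similar triangles of equal perimeter are congruent. So if $\Delta_m$ and $\Delta_n$ are similar, (F1) gives $3(2m-1)P=\pm3(2n-1)P$, whence $m=n$. Finally, the nonnegative multiples of $2P$ are dense in the circle $E_t(\mathbb R)^0$, so the points $(2n-1)P$ are dense in $\Omega_t$. ∎

## 4. Proof of Theorem B

**Lemma 3.** If two noncongruent isosceles rational triangles have the same area and perimeter, then a scalene rational triangle has that area and perimeter too. Its sides can be taken in arithmetic progression.

*Proof.* By (F2), the two triangles give distinct rational roots of $z(1-z)^2-4t^2$. This cubic therefore splits over $\mathbb Q$, and its discriminant $16t^2(1-27t^2)$ is a square. As $t$ is rational, $1-27t^2=\delta^2$ for a rational $\delta\in(0,1)$. The point
$$\Big(\frac{1-\delta}3,\ \frac13,\ \frac{1+\delta}3\Big)$$
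has distinct positive coordinates with sum 1 and product $t^2$. ∎

If $\nu(p,A)\ge2$, then Lemma 3 shows that some rational triangle with perimeter $p$ and area $A$ is scalene. Theorem A then gives $\nu(p,A)=\infty$.

The triangle $(5,5,6)$ has $p=16$, $A=12$ and $t=3/16$. The substitution $X=(U-9)/64$, $Y=V/256$ turns (2) into $V^2=U(U^2-11U+27)$. By Lemma 1, $\nu(16,12)$ is finite, so it equals 1.

The next lemma completes the proof, because the numbers $5^i/2^j$ with $i\ge0$ and $j\ge2$ are dense in $\mathbb R_{>0}$.

**Lemma 4.** Let $t=m/n>0$ be in lowest terms. Suppose that $4\mid n$ and that no prime $\ell\equiv3\pmod4$ divides $m$. Then no rational triangle has ratio $t$.

*Proof.* Suppose that $(x,y,z)\in\Omega_t$ is rational. From $(1-y)(1-z)=x+yz$ we get
$$(1-1/y)(1-1/z)=1+(x/t)^2,$$
and likewise for the other pairs. So at each place $\ell$ of $\mathbb Q$ the Hilbert symbols $(1-1/x,-1)_\ell$, $(1-1/y,-1)_\ell$ and $(1-1/z,-1)_\ell$ have a common value $\varepsilon_\ell$. Clearly $\varepsilon_\infty=-1$, and $\varepsilon_\ell=1$ for $\ell\equiv1\pmod4$.

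Let $\ell\equiv3\pmod4$, so that $\operatorname{ord}_\ell(xyz)\le0$. If some coordinate, say $x$, has negative valuation, then $1-1/x$ is a unit. Otherwise all three coordinates are units. Their sum is 1, so one of them, say $x$, is not congruent to 1 modulo $\ell$, and again $1-1/x$ is a unit. In both cases $\varepsilon_\ell=1$.

Since $\operatorname{ord}_2(xyz)\le-4$, some coordinate, say $x$, has $\operatorname{ord}_2x\le-2$. Then $1-1/x\equiv1\pmod4$, so $\varepsilon_2=1$. This contradicts Hilbert reciprocity. ∎

The same method applies over real number fields.

**Proposition 5.** Let $K\subset\mathbb R$ be a number field. Apart from finitely many ratios, the number of congruence classes of triangles with sides in $K$ and given perimeter and area in $K$ is 0, 1 or $\infty$.

*Proof.* The proof of Lemma 3 works over $K$. So it suffices to show that only finitely many $t\in K$ admit a scalene torsion point $P\in\Omega_t\cap E_t(K)$.

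As in Proposition 2, $\langle P\rangle+H$ is cyclic of order $N\ge12$ with $6\mid N$. By Merel's theorem [Me], $N$ is bounded in terms of $K$. If $N=12$, then $t$ is determined by a $K$-point of the genus 2 curve (4). If $N\ge18$, then $j(E_t)$ is determined by a $K$-point of $X_1(N)$, which has genus at least 2. These curves have finitely many $K$-points by Faltings' theorem [F]. By (2), each value of $j$ comes from finitely many $t$. ∎

## 5. Six independent points

We use quadratic base changes to gain independent points, an idea that goes back to Néron. Ours are chosen to share branch points, so that several of them can be made at once over a base of genus 0 or 1.

Put
$$u=\frac{2s+1}{s^2+s+1},\qquad v=\frac{s^2-1}{s^2+s+1}.$$
Then $u^2+uv+v^2=1$, so we may define
$$t_0=\tfrac12u(1-u^2)=\tfrac12v(1-v^2).$$
We work in either of two settings:

* $F=\mathbb Q(s)$, with $s$ an indeterminate;
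* $F=\mathbb Q$ and $s=2$, so that $u=5/7$, $v=3/7$ and $t_0=60/343$.

In both settings $t_0\ne0$, and the six elements $\pm1,\pm u^4,\pm v^4$ are distinct. Also $\sqrt3\notin F$, so $E_\tau$ is smooth for every $\tau\in F^*$.

Let $\xi$ be an indeterminate and put $t=t_0\xi$. Then
$$4t^2=u^2(1-u^2)^2\xi^2=v^2(1-v^2)^2\xi^2 .$$
Substitution in (3) shows that the following table defines six affine points of $E_t$.

| point | $z$ | $x-y$ | radicand |
|---|---|---|---|
| $P_1$ | $u^2$ | $(1-u^2)\sqrt{g_1}$ | $g_1=1-\xi^2$ |
| $P_2$ | $v^2$ | $(1-v^2)\sqrt{g_2}$ | $g_2=g_1$ |
| $P_3$ | $u^2\xi$ | $\sqrt{g_3}$ | $g_3=(1-\xi)(1-u^4\xi)$ |
| $P_4$ | $v^2\xi$ | $\sqrt{g_4}$ | $g_4=(1-\xi)(1-v^4\xi)$ |
| $P_5$ | $-u^2\xi$ | $\sqrt{g_5}$ | $g_5=(1+\xi)(1+u^4\xi)$ |
| $P_6$ | $u^{-2}$ | $(1-u^{-2})\sqrt{g_6}$ | $g_6=1-u^8\xi^2$ |

Up to scaling and reparametrization, the pair $P_1,P_2$ belongs to a two-parameter family of pairs of Choudhry [C] (see [LZ, Case 3.1.4]).

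**Proposition 6.** In both settings, $P_1,\dots,P_6$ are linearly independent over $\mathbb Z$.

*Proof.* Let $\Gamma$ be the Galois group of $F(\xi,\sqrt{g_1},\dots,\sqrt{g_6})$ over $F(\xi)$, and let $\chi_i$ be the character by which it acts on $\sqrt{g_i}$. Changing the sign of $x-y$ negates a point. Hence $\phi(P_i)=\chi_i(\phi)P_i$ for all $\phi\in\Gamma$.

The polynomials $g_1,g_3,g_4,g_5,g_6$ are squarefree and have different sets of roots, so their characters are distinct. Applying $\sum_\phi\chi(\phi)\phi$ to a relation $\sum m_iP_i=O$ gives
$$|\Gamma|\sum_{\chi_i=\chi}m_iP_i=O$$
for each character $\chi$. It therefore suffices to fix one radicand $g$ and to show that the one or two points belonging to it are independent in $E_t(L)$, where $L=F(\xi,\sqrt g)$.

The cubic $z(1-z)^2-4t_0^2\xi^2$ has no root in $F(\xi)$, since such a root would be a polynomial of degree $2/3$. It is thus irreducible, and has no root in the quadratic extension $L$. By (F2), $E_t(L)$ has no point of order 2.

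Let $\xi_0\in F^*$ be a root of $g$. At the place of $L$ above $\xi_0$, the curve has good reduction $E_{t_0\xi_0}$. Each point belonging to $g$ reduces to an affine point with $x=y$, that is, to a point of order 2. For $g=g_1$, the reductions of $P_1$ and $P_2$ are distinct because $u^2\neq v^2$.

Consequently, in any relation among the points belonging to $g$, all coefficients are even. Since $E_t(L)$ has no point of order 2, the relation can be divided by 2. Repeating this shows that all coefficients vanish. ∎

## 6. Proof of Theorem C

Put $\beta=1-u^4$, $\gamma=1-v^4$ and $\xi=w/(1+w)$. Then
$$g_1=\frac{1+2w}{(1+w)^2},\qquad g_3=\frac{1+\beta w}{(1+w)^2},\qquad g_4=\frac{1+\gamma w}{(1+w)^2}. \tag{5}$$

### (a) Rank 3 with two parameters

Take $F=\mathbb Q(s)$. By (5), the points $P_1,P_2,P_3$ are defined over $F(\rho_1,\rho_2)$, where $\rho_1^2=1+2w$ and $\rho_2^2=1+\beta w$. This is the function field of the smooth conic
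$$\beta(\rho_1^2-1)=2(\rho_2^2-1),$$
which contains the point $(1,1)$. The field is therefore $\mathbb Q(s,q)$, with $q=(\rho_2-1)/(\rho_1-1)$. Explicitly,
$$w=\frac{4q(1-q)(2q-\beta)}{(\beta-2q^2)^2},\qquad t=\frac{t_0w}{1+w}.$$

The three points are independent by Proposition 6. For real $(s,q)$ with $0<u^2<1$ and $t$ finite and nonzero, $P_1$ has positive coordinates. These triangles form a two-dimensional family, because $z=u^2$ and $xyz=t_0^2\xi^2$ are algebraically independent.

### (b) Rank 4 with one parameter

We must make $1+2w$, $1+\beta w$ and $1+\gamma w$ squares in $\mathbb Q(s)$ simultaneously. This is a triple equation in the sense of Fermat, and we solve it in the classical way. Consider the elliptic curve over $\mathbb Q(s)$
$$J:\quad \eta^2=(1+2w)(1+\beta w)(1+\gamma w),$$
with origin at infinity, and its point $W=(0,1)$.

At $s=2$ the curve $J$ has good reduction, and $(2,\beta,\gamma)$ is proportional to
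$$(k_1,k_2,k_3)=(2401,\ 888,\ 1160).$$
After rescaling, the specialized curve and point are
$$Y^2=(X+k_1k_2)(X+k_2k_3)(X+k_3k_1),\qquad W(2)=(0,k_1k_2k_3).$$
The tangent at $W(2)$ has slope $(k_1+k_2+k_3)/2=4449/2$. So the $X$-coordinate of $2W(2)$ is not an integer, and $W(2)$ has infinite order by Nagell–Lutz.

For odd $n>1$, let $w_n\in\mathbb Q(s)$ be the $w$-coordinate of $nW$. These functions are regular at $s=2$ and take distinct values there. Since $nW\equiv W$ modulo $2J(\mathbb Q(s))$, the 2-descent homomorphism [S1, X.1.4] shows that each of the three linear factors has the same square class at $nW$ as at $W$. Thus
$$1+2w_n,\qquad 1+\beta w_n,\qquad 1+\gamma w_n$$
are squares in $\mathbb Q(s)$. Their square roots are also regular at $s=2$.

Now take the setting $F=\mathbb Q$, $s=2$. Let $\mathcal B$ be the smooth projective curve with function field
$$\mathbb Q\big(w,\sqrt{1+2w},\sqrt{1+\beta w},\sqrt{1+\gamma w}\big).$$
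It is geometrically irreducible, because the three radicands have distinct roots. By (5) and Proposition 6, the points $P_1,\dots,P_4$ are defined and independent over this field.

The values at $s=2$ of $w_n$ and of the three square roots give infinitely many rational points of $\mathcal B$. By Silverman's theorem, for all sufficiently large odd $n$ we have $w_n(2)\ne0,-1$, and the four points remain independent at the corresponding point of $\mathcal B$. Fix such an $n$.

Return to the indeterminate $s$ and substitute $w=w_n$. We obtain
$$t=\frac{t_0w_n}{1+w_n}\in\mathbb Q(s)$$
and four points of $E_t(\mathbb Q(s))$. They are independent, because their specializations at $s=2$ are.

The function $t$ is nonconstant. Otherwise $P_1$, whose $z$-coordinate is $u^2$, would define a nonconstant map from $\mathbb P^1$ to a curve of genus 1. For real $s$ near 2, the value of $t$ is finite and nonzero and $0<u^2<1$, so $P_1$ gives a triangle.

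### (c) Rank 5 for infinitely many ratios

Take $F=\mathbb Q$ and $s=2$, so that $u^4=625/2401$. Let $\mathcal B'$ be the smooth projective curve with function field
$$\mathbb Q\big(\xi,\sqrt{g_1},\sqrt{g_3},\sqrt{g_5}\big).$$
Since $g_3g_5=g_1g_6$, the five independent points $P_1,P_2,P_3,P_5,P_6$ are all defined over this field.

The classes of $g_1,g_3,g_5$ are independent modulo squares in $\overline{\mathbb Q}(\xi)$. So $\mathcal B'$ is geometrically irreducible, of degree 8 over the $\xi$-line. It is branched exactly over the four points $\pm1,\pm u^{-4}$, with ramification index 2. The Riemann–Hurwitz formula gives $2g-2=-16+4\cdot4=0$, so $\mathcal B'$ has genus 1. It has rational points over $\xi=0$, where every radicand equals 1.

We show that $\mathcal B'(\mathbb Q)$ is infinite. Note that $1513+888=2401$ and $1513-888=625$. Put
$$X=1513\cdot888\cdot\frac{1-\xi}{1+\xi}.$$
Then
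$$X+1513^2=1513\cdot2401\cdot\frac{1+u^4\xi}{1+\xi},\qquad X+888^2=888\cdot2401\cdot\frac{1-u^4\xi}{1+\xi}.$$
Hence
$$X(X+888^2)(X+1513^2)=\frac{(1513\cdot888\cdot2401)^2}{(1+\xi)^4}\,g_3g_5,$$
which is a square in $\mathbb Q(\mathcal B')$. So $\mathcal B'$ has a nonconstant map over $\mathbb Q$ to
$$J':\quad Y^2=X(X+888^2)(X+1513^2),$$
and is therefore isogenous to $J'$ over $\mathbb Q$.

The curve $J'$ has a rational point with $X=111\,(3553/73)^2$, because for this value
$$X+888^2=111\,(7105/73)^2,\qquad X+1513^2=(116620/73)^2.$$
This $X$ is not an integer, so the point has infinite order by Nagell–Lutz. Thus $\mathcal B'(\mathbb Q)$ is infinite.

By Silverman's theorem, the five points remain independent at all but finitely many points of $\mathcal B'(\mathbb Q)$. This gives infinitely many positive values $t=\frac{60}{343}|\xi|$ with $\operatorname{rank}E_t(\mathbb Q)\ge5$. Each is the ratio of a rational triangle, because $P_1$ has $z=25/49\in(0,1)$. ∎

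## 7. Proof of Corollary D

Let $Q_1,\dots,Q_r$ be independent points of $E_t$ over $\mathbb Q$ or $\mathbb Q(s)$. List the points
$$Q_1+2(m_1Q_1+\dots+m_rQ_r),\qquad m_i\in\mathbb Z_{\ge0},$$
as $R_1,R_2,\dots$, in order of nondecreasing $\max m_i$. They have three properties.

* Wherever $Q_1$ lies in $\Omega_t$ on a smooth real fibre, so does every $R_n$, by (F3).
* If $n\ne n'$, then $R_n\notin\pm R_{n'}+H$. This follows from independence, since the coefficient of $Q_1$ is always positive. It remains true under any specialization that preserves independence.
* The coordinates of $R_n$ have height $O(n^{2/r})$. Here height means logarithmic height over $\mathbb Q$, and degree over $\mathbb Q(s)$.

For the last property, note that $R_n$ has $\max m_i<n^{1/r}$. The canonical height is a quadratic form which, suitably normalized, differs by a bounded amount from the height of $X=-t^2/z$ ([S1, VIII.9], [S2, III.4]). This bounds the height of $z$, and (3) then bounds those of $x$ and $y$.

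**Part 1.** Take $r=4$ and the family of Theorem C(b). By Silverman's theorem, specialization fails to be injective at only finitely many rational $\sigma$. Choose an open interval with rational endpoints that avoids these values and on which:

* $t$ is finite, nonzero and injective;
* $E_t$ is smooth;
* $Q_1$ has positive coordinates.

Replacing $t$ by $-t$ if necessary, we may assume $t>0$ there. A Möbius substitution over $\mathbb Q$ turns the interval into $(1,\infty)$ and preserves degrees.

If $R_n=(x_n,y_n,z_n)$, take $(a_n,b_n,c_n)=(1-x_n,1-y_n,1-z_n)$. These triples have degree $O(\sqrt n)$ and give triangles of perimeter 2 and area $t(\sigma)$. If $\Delta_n(\sigma)$ and $\Delta_{n'}(\sigma')$ are similar, then $t(\sigma)=t(\sigma')$, so $\sigma=\sigma'$. For rational $\sigma$, (F1) and the second property give $n=n'$.

**Part 2.** Take $r=5$ and a ratio $t$ from Theorem C(c). Let $d$ be the product of the denominators of $t$ and of all coordinates of $R_1,\dots,R_N$. Then $\log d=O_t(N\cdot N^{2/5})$. The $N$ triangles with sides
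$$d(1-x_n),\quad d(1-y_n),\quad d(1-z_n)$$
are pairwise noncongruent. They have integer sides, perimeter $2d$ and integer area $d^2t$. ∎

**Open questions.** We do not know whether $\nu(p,A)=1$ for infinitely many ratios, nor whether the ranks in Theorem C are the largest possible.
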